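\documentclass{amsproc}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\hpsi}{\widehat\psi}
\newcommand{\heta}{\widehat\eta}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Parseval wavelets with maximal vanishing moments]
{Parseval wavelets with maximal vanishing moments from redundant polynomial filters}
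\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compactly supported refinable functions, and vectors of such functions, in $L^2(\R^d)$ for an arbitrary expansive integer dilation. We show that if the translates are stable, then finitely many finite linear combinations of the dilated translates form a Parseval wavelet with the largest possible number of vanishing moments. This was known for $d=1$. The result extends to all masks whose cascade algorithm converges, and so to every box spline whose directions generate $\Z^d$. The construction doubles the number of scaling functions without changing their span. The redundant system has matrix-valued polynomial filters satisfying an exact unitary relation, so its wavelet transform needs no deconvolution.
\end{abstract}
\maketitle

\section{Introduction}

In many uses of wavelets the scaling function is chosen first. It may be a box spline, a vector of finite elements, or the limit of a subdivision scheme. Suppose that such a compactly supported function $\phi$ is given, refinable for an expansive integer matrix $A$. One then looks for wavelets $\psi_1,\dots,\psi_s$ which meet several demands at once:
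\begin{enumerate}
\item\label{R1} Each $\psi_l$ is a finite linear combination of the functions $\phi(Ax-k)$, $k\in\Z^d$. It then has compact support and is as smooth as $\phi$.
\item\label{R2} The dilates and translates of the $\psi_l$ form a Parseval frame for $L^2(\R^d)$.
\item\label{R3} All the $\psi_l$ have as many vanishing moments as the approximation power of $\phi$ allows.
\item\label{R4} Decomposition and reconstruction use only finite filters.
\end{enumerate}

The usual route to (\ref{R1}) and (\ref{R2}) is the unitary extension principle of Ron and Shen \cite{RS}, which grew out of Lawton's theorem \cite{L}. Put $B=A^t$, and write $\hphi(B\xi)=H(\xi)\hphi(\xi)$ and $\hpsi(B\xi)=G(\xi)\hphi(\xi)$. The principle asks that
\begin{equation}\label{uep0}
H(\xi)^*H(\xi+\gamma)+G(\xi)^*G(\xi+\gamma)=\delta_{\gamma,0},\qquad\gamma\in B^{-1}\Z^d/\Z^d.
\end{equation}
This meets (\ref{R4}) but conflicts with (\ref{R3}). For a box spline, $1-|H|^2$ vanishes only to second order at $0$, so one of the wavelets has a single vanishing moment. Moreover, (\ref{uep0}) requires $\sum_\gamma|H(\xi+\gamma)|^2\le1$, which many masks violate.

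Chui, He and St\"ockler \cite{CHS} and Daubechies, Han, Ron and Shen \cite{DHRS} relaxed (\ref{uep0}) by inserting a weight $\Theta$. This is the oblique extension principle. For $d=1$ it yields (\ref{R1})--(\ref{R3}) for every $\phi$ with stable translates; see \cite{CHS,CHSS,HM}, and \cite{Mo} for vectors of functions. The price is a deconvolution by $\Theta$, so (\ref{R4}) is lost. These proofs end with the Fej\'er--Riesz theorem, which is not available in several variables. Whether (\ref{R1})--(\ref{R3}) can be met for an arbitrary stable $\phi$ when $d\ge2$ has, to our knowledge, remained open, even for box splines.

There are several partial answers. Lai and St\"ockler \cite{LS} solved (\ref{uep0}) for box splines, and reached the maximal number of vanishing moments with rational filters, giving up (\ref{R1}). Hur, Lubberts and Okoudjou \cite{HLO} obtained lower bounds on the vanishing moments of box spline frames built from sums of squares. Charina, Putinar, Scheiderer and St\"ockler \cite{CPSS} showed that the inequality $\sum_\gamma|H(\xi+\gamma)|^2\le1$ suffices for (\ref{uep0}) when $d=2$ but not when $d=3$, and gave a sufficient Hessian condition. If $\phi$ may be designed for the purpose, tight frames with many vanishing moments exist for every $A$ \cite{H03b,Sk}; see also \cite{HJSZ}. For an arbitrary $\phi$, the known results give up (\ref{R2}). They produce pairs of dual frames \cite{EH}, or quasi-tight frames, in which some terms of the Parseval identity carry a minus sign. The latter are due to Diao and Han \cite{DH} and to Han and Lu \cite{HL}. For vectors with at least two components, \cite{HL} also achieves (\ref{R3}) and (\ref{R4}), by a change of generators of the kind used in \cite{H09}.

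In this paper we show that all four demands can be met, for every $d$, every $A$, and every stable $\phi$, scalar or vector. Stability can be weakened to convergence of the cascade algorithm. That (\ref{R4}) can be added to (\ref{R1})--(\ref{R3}) appears to be new even for $d=1$.

Our starting point is the work of Baggett, Jorgensen, Merrill and Packer \cite{BJMP}. They describe the core space of a multiresolution analysis by a possibly redundant family of scaling functions, so that the filters become matrices. They then derive the Parseval identity from Cuntz-like relations between the filters, with no appeal to orthonormality of the scaling functions. We use this freedom to change the filter while keeping the space. If $\phi$ has $r$ components, we pass to a vector $\eta$ with $2r$ components, given by $\heta=\theta\hphi$, where the trigonometric polynomial $\theta$ has a polynomial left inverse $\sigma$. Then $\eta$ is refinable, with the polynomial mask
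\[
H_1(\xi)=\theta(B\xi)H(\xi)\sigma(\xi).
\]
The extra $r$ components let us approximate a given matrix function by $\theta$, and its inverse by $\sigma$, while $\sigma\theta=I$ holds exactly. We use them to make $H_1$ a strict contraction except at one point, where we prescribe its Taylor expansion. The defect of such a contraction is a sum of polynomial squares, and these squares are the high-pass filters.

Two further ingredients have precedents. The weight which we approximate is a supersolution for the transfer operator, as in the univariate proofs in \cite{CHS,HM}. Our result on sums of squares is an elementary matrix counterpart of Scheiderer's local-global principle \cite{Sc}, which was brought into wavelet theory in \cite{CPSS}.

Section 2 defines redundant polynomial filter systems and shows that they produce Parseval wavelets. Section 3 treats sums of squares. In Section 4 we construct the filters, prove the main result (Theorem \ref{main}), and apply it to box splines. In Section 5 we show that the number of vanishing moments is optimal for stable vectors and for scalar masks, and we prove a converse to the main theorem.

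\section{Redundant polynomial filters}

Fix a $d\times d$ integer matrix $A$ whose eigenvalues have modulus greater than $1$. Let $B=A^t$ and $N=|\det A|$, and let $\Gamma$ be a set of representatives of $B^{-1}\Z^d/\Z^d$ containing $0$. We put
\[
Df(x)=\sqrt N f(Ax),\qquad\tau_kf(x)=f(x-k),\qquad\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx.
\]
A \emph{polynomial} is a trigonometric polynomial on $\T^d=\R^d/\Z^d$, with scalar or matrix coefficients. Inequalities between Hermitian matrices refer to the usual order, and $X>0$ means that $X$ is positive definite. The symbol $O(|\xi|^n)$ refers to $\xi\to0$.

\begin{definition}
A column $\psi=(\psi_1,\dots,\psi_s)^t$ of functions in $L^2(\R^d)$ is a \emph{Parseval wavelet} if
\[
\sum_{j\in\Z}\sum_{k\in\Z^d}\sum_{l=1}^s|\langle f,D^j\tau_k\psi_l\rangle|^2=\|f\|^2\qquad\text{for all }f\in L^2(\R^d).
\]
A compactly supported $\psi$ has $m$ \emph{vanishing moments} if $\hpsi(\xi)=O(|\xi|^m)$.
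\end{definition}

\begin{definition}
A \emph{refinable vector} is a nonzero column $\phi=(\phi_1,\dots,\phi_r)^t$ of compactly supported functions in $L^2(\R^d)$, together with a polynomial $H$, its \emph{mask}, such that $\hphi(B\xi)=H(\xi)\hphi(\xi)$. Its \emph{Gramian} is
\[
\Phi(\xi)=\sum_{k\in\Z^d}\hphi(\xi+k)\hphi(\xi+k)^*.
\]
We call $\phi$ \emph{stable} if $\Phi>0$ everywhere. We write $V_0$ for the closed span of the $\tau_k\phi_i$, and $\cV$ for the set of finite linear combinations of the $D\tau_k\phi_i$.
\end{definition}

The vectors $\hphi(\xi+k)$ are the Fourier coefficients, on $[0,1]^d$, of the finite sum $\sum_n\phi(x+n)e^{-2\pi i\xi\cdot(x+n)}$. Hence $\xi\mapsto(\hphi(\xi+k))_k$ is a smooth map into $\ell^2$, and $\Phi$ is a polynomial.

The \emph{transfer operator} of $H$ acts on $r\times r$ matrix functions on $\T^d$ by
\[
(\cR X)(B\xi)=\sum_{\gamma\in\Gamma}H(\xi+\gamma)X(\xi+\gamma)H(\xi+\gamma)^*.
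\]
It preserves order, and the refinement equation gives $\cR\Phi=\Phi$. If the Fourier coefficients of $X$ and $H$ are supported in finite sets $K$ and $K_0$, those of $\cR X$ are supported in $A^{-1}(K+K_0-K_0)$. Since $A^{-1}$ is a strict contraction in a suitable norm, the iterates $\cR^nX$ of a polynomial $X$ stay in a finite-dimensional space of polynomials.

\begin{definition}
Let $m\ge1$. The mask satisfies the \emph{sum rules of order $m$} if there are a polynomial row $y$ with $y(0)\hphi(0)=1$ and a smooth scalar function $c$, defined near $0$, such that
\begin{equation}\label{sumrules}
y(B\xi)H(\xi+\gamma)=\delta_{\gamma,0}\,c(\xi)y(\xi)+O(|\xi|^m),\qquad\gamma\in\Gamma.
\end{equation}
Such a mask is \emph{convergent} if $\int_{\T^d}\tr\cR^n(xx^*)\to0$ for every polynomial column $x$ with $y(0)x(0)=0$.
\end{definition}

Multiplying (\ref{sumrules}) by $\hphi(0)$ shows that $c(0)=1$. For $r=1$, the sum rules say that $\hphi(0)\ne0$ and that $H$ vanishes to order $m$ on $\Gamma\setminus\{0\}$. Our convergence condition is the standard criterion for convergence of the cascade algorithm in $L^2$ \cite{H03}, although we will not use that fact. The following test will be used twice.

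\begin{lemma}\label{test}
Let $H$ satisfy the sum rules of order $1$. Let $F>0$ and $g\ge0$ be continuous on $\T^d$, with $\cR F\le F$ and $\int\tr\cR^ng\to0$. Assume that $g>0$ away from $0$, and that every row $z$ with $zg(0)=0$ is a multiple of $y(0)$. Then $H$ is convergent.
\end{lemma}

\begin{proof}
Let $y(0)x(0)=0$ and $\epsilon>0$. On the compact set of pairs $(\xi,z)$ with $\|z\|=1$, the function $|zx(\xi)|^2$ vanishes wherever $zg(\xi)z^*$ does. So $xx^*\le\epsilon F+Cg$ for some $C$. Applying $\cR^n$ gives $\limsup\int\tr\cR^n(xx^*)\le\epsilon\int\tr F$.
\end{proof}

For stable $\phi$, put $t=\hphi^*\Phi^{-1}\hphi$. Since $\Phi\ge\hphi\hphi^*$, we have $0\le t\le1$. If $\widehat f$ is supported in $[-\frac12,\frac12)^d$, then projecting fiber by fiber gives
\begin{equation}\label{distance}
\dist(f,V_0)^2=\int(1-t)|\widehat f|^2.
\end{equation}
The largest $m$ with $1-t=O(|\xi|^{2m})$ is the \emph{approximation order} of $\phi$; compare \cite{BDR}. It is finite, because $t$ is real analytic and tends to $0$ at infinity. The next proposition is well known in substance, and we include a proof for completeness.

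\begin{proposition}\label{stable}
If $\phi$ is stable, then its approximation order $m$ is at least $1$, and its mask satisfies the sum rules of order $m$ and is convergent.
\end{proposition}

\begin{proof}
Let $\rho(\xi)=\min(1,|\xi|)$ and $g(\xi)=\sum_k\rho(\xi+k)\hphi(\xi+k)\hphi(\xi+k)^*$. Then $g$ is continuous, and $g>0$ away from $0$. By the refinement equation, $\cR^ng$ is given by the same formula with $\rho\circ B^{-n}$ in place of $\rho$. Thus
\[
\int_{\T^d}\tr\cR^ng=\int_{\R^d}\rho(B^{-n}\xi)\|\hphi(\xi)\|^2\,d\xi\longrightarrow0.
\]
If $g(0)$ were invertible, we would have $\Phi\le Cg$, which is incompatible with $\cR^n\Phi=\Phi$. So there is a row $z\neq0$ with $z\hphi(k)=0$ for all $k\ne0$. By stability, $z\hphi(0)\ne0$ for every such row, and hence $z$ is unique up to a scalar. The Cauchy--Schwarz inequality gives $t(0)\ge|z\hphi(0)|^2/(z\Phi(0)z^*)=1$. As $t\le1$ is smooth, $m\ge1$.

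For the row $y_0=\hphi^*\Phi^{-1}$ we have $\sum_{k\ne0}|y_0(\xi)\hphi(\xi+k)|^2=t-t^2$. Choose a polynomial $y=y_0+O(|\xi|^m)$. Then $y(0)\hphi(0)=1$, and
\begin{equation}\label{SF}
\sum_{k\ne0}|y(\xi)\hphi(\xi+k)|^2=O(|\xi|^{2m}).
\end{equation}
Set $c(\xi)=y(B\xi)\hphi(B\xi)/(y(\xi)\hphi(\xi))$, and let $e_\gamma(\xi)=y(B\xi)H(\xi+\gamma)-\delta_{\gamma,0}c(\xi)y(\xi)$. For $l\in\Z^d$,
\[
e_\gamma(\xi)\hphi(\xi+\gamma+l)=y(B\xi)\hphi(B\xi+B(\gamma+l))-\delta_{\gamma,0}c(\xi)y(\xi)\hphi(\xi+l).
\]
This is zero if $\gamma=l=0$. Summing squares over $l$ and using (\ref{SF}), we find that $e_\gamma(\xi)\Phi(\xi+\gamma)e_\gamma(\xi)^*=O(|\xi|^{2m})$. Stability now gives (\ref{sumrules}). Finally, $y(0)$ is a multiple of $z$ by (\ref{SF}), so Lemma \ref{test} applies with $F=\Phi$.
\end{proof}

We will need the polyphase form of a filter. Choose representatives $k_1,\dots,k_N$ of $\Z^d/A\Z^d$. The block matrix $U(\xi)=N^{-1/2}[e^{-2\pi ik_p\cdot(\xi+\gamma)}I_b]_{p,\gamma}$ is unitary. For an $a\times b$ matrix function $G$ on $\T^d$, define an $a\times Nb$ matrix function $\wt G$ on $\T^d$ by
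\begin{equation}\label{polyphase}
\wt G(B\xi)U(\xi)=[G(\xi+\gamma)]_{\gamma\in\Gamma}.
\end{equation}
If $G=\sum_kG_ke^{-2\pi ik\cdot\xi}$, the $p$th block of $\wt G$ is $\sqrt N\sum_lG_{k_p+Al}e^{-2\pi il\cdot\xi}$. So $G\mapsto\wt G$ is a bijection between polynomials of these two sizes.

\begin{definition}\label{system}
A \emph{redundant filter system} for $\phi$ consists of polynomials $\theta$, $\sigma$, $G$, of sizes $r'\times r$, $r\times r'$, $s\times r'$, such that $\sigma\theta=I_r$ and such that $G$ and $H_1(\xi)=\theta(B\xi)H(\xi)\sigma(\xi)$ satisfy
\begin{equation}\label{uep}
\wt H_1^*\wt H_1+\wt G^*\wt G=I_{Nr'}.
\end{equation}
The system has \emph{order} $m$ if $\|\theta\hphi\|^2=1+O(|\xi|^{2m})$. It is \emph{nondegenerate} if $\wt G$ is injective away from $0\in\T^d$ and $\wt G(0)$ has a one-dimensional kernel.
\end{definition}

By (\ref{polyphase}), equation (\ref{uep}) is the matrix form of (\ref{uep0}):
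\begin{equation}\label{uep2}
H_1(\xi)^*H_1(\xi+\gamma)+G(\xi)^*G(\xi+\gamma)=\delta_{\gamma,0}I_{r'},\qquad\gamma\in\Gamma.
\end{equation}
This corresponds to the column relation of \cite[Theorem 2.5]{BJMP}. We do not impose the row relations of that paper. The next proposition is a form of the unitary extension principle, and its proof follows the pattern of \cite[Theorem 3.4]{BJMP}.

\begin{proposition}\label{parseval}
Given a redundant filter system of order $m\ge1$, define $\psi$ by $\hpsi(B\xi)=G(\xi)\theta(\xi)\hphi(\xi)$. Then $\psi$ is a Parseval wavelet with components in $\cV$ and with $m$ vanishing moments.
\end{proposition}

\begin{proof}
The components lie in $\cV$ because $G\theta$ is a polynomial. Let $\heta=\theta\hphi$. Since $\sigma\theta=I$, we have $\heta(B\xi)=H_1(\xi)\heta(\xi)$. By (\ref{uep2}) with $\gamma=0$,
\[
\|\hpsi(B\xi)\|^2=\|\heta(\xi)\|^2-\|\heta(B\xi)\|^2=O(|\xi|^{2m}).
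\]

On vector-valued $L^2$ functions on $\T^d$, define $S_Gu(\xi)=\sqrt N\,G(\xi)^*u(B\xi)$, and define $S_{H_1}$ likewise. Then
\[
S_G^*v(B\xi)=N^{-1/2}\sum_{\gamma\in\Gamma} G(\xi+\gamma)v(\xi+\gamma),
\]
and (\ref{uep2}) says that
\begin{equation}\label{cuntz}
S_{H_1}S_{H_1}^*+S_GS_G^*=I.
\end{equation}
For $f\in L^2(\R^d)$ let $c^\eta_f(\xi)=\sum_k\heta(\xi+k)\overline{\widehat f(\xi+k)}$, and define $c_f^\psi$ in the same way. Put
\[
q(f)=\|c_f^\eta\|^2=\sum_{i,k}|\langle f,\tau_k\eta_i\rangle|^2.
\]
Since $\eta$ has compact support, $q(f)\le C\|f\|^2$. Splitting the sum over $k$ into cosets of $B\Z^d$ gives $c_f^\eta=S_{H_1}^*c^\eta_{D^{-1}f}$ and $c_f^\psi=S_G^*c^\eta_{D^{-1}f}$. So (\ref{cuntz}) yields $q(D^{-1}f)=q(f)+\|c_f^\psi\|^2$, and therefore
\[
\sum_{j=-J}^{J-1}\sum_{k,l}|\langle f,D^j\tau_k\psi_l\rangle|^2=q(D^{-J}f)-q(D^Jf).
\]
If $\widehat f$ has compact support, then for large $J$
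\[
q(D^{-J}f)=\int|\widehat f(\xi)|^2\|\heta(B^{-J}\xi)\|^2\,d\xi\longrightarrow\|f\|^2.
\]
If $f$ is supported in a compact set $K$, then
\[
q(D^Jf)\le\|f\|^2\sum_k\int_{A^{-J}K+k}\|\eta(x)\|^2\,dx\longrightarrow0.
\]
The bound on $q$ extends both limits to all $f\in L^2(\R^d)$.
\end{proof}

Such a system also meets demand (\ref{R4}). Given data $c^\phi_f$, one multiplies by $\theta$ once and then applies $S_{H_1}^*$ and $S_G^*$ repeatedly. One reconstructs by (\ref{cuntz}) and finally multiplies by $\sigma$. Each step uses a finite filter.

\section{Sums of squares with a single zero}

To solve (\ref{uep}) we must factor $I-\wt H_1^*\wt H_1$, and this matrix is necessarily singular at $0$. We describe a class of singular matrices which can be factored and which is robust enough to allow approximation.

Fix $m\ge1$. For a multi-index $\alpha$, let $\nabla^\alpha(\xi)=\prod_j(1-e^{-2\pi i\xi_j})^{\alpha_j}$, and put
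\[
\Delta=\sum_{|\alpha|=m}|\nabla^\alpha|^2.
\]
This polynomial is comparable to $\dist(\xi,\Z^d)^{2m}$.

\begin{definition}
A smooth Hermitian matrix function $M$ on $\T^d$ is \emph{$m$-positive} if $M>0$ away from $0$ and if, for some $\epsilon>0$ and some smooth rectangular matrix function $V$ defined near $0$,
\begin{equation}\label{mpos}
M=V^*V+\epsilon\Delta I+O(|\xi|^{2m+1}).
\end{equation}
\end{definition}

\begin{lemma}\label{closure}
Let all the matrix functions below be smooth on $\T^d$.
\begin{enumerate}
\item If $g$ is $m$-positive and $X^*X+L^*L>0$ everywhere, then $X^*X+L^*gL$ is $m$-positive.
\item If $I-LL^*$ is $m$-positive, then so is $I-L^*L$.
\item Let $M_0$ be $m$-positive. If $M$ is Hermitian, $M-M_0=O(|\xi|^{2m+1})$, and $\|M-M_0\|_{C^{2m}}$ is small enough, then $M$ is $m$-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Positivity away from $0$ is clear. Near $0$, write $g$ as in (\ref{mpos}). Choose $\epsilon'>0$ so that $\epsilon(X^*X+L^*L)-\epsilon'I>0$, and let $Y$ be the positive square root of this matrix. It is smooth. Up to $O(|\xi|^{2m+1})$, the matrix $X^*X+L^*gL$ equals
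\[
(1-\epsilon\Delta)X^*X+(VL)^*(VL)+\sum_{|\alpha|=m}(\nabla^\alpha Y)^*(\nabla^\alpha Y)+\epsilon'\Delta I.
\]
Here $\nabla^\alpha Y$ is a pointwise product. Since $1-\epsilon\Delta$ has a smooth square root near $0$, this has the form (\ref{mpos}).

(2) With $X=I-L^*L$ we have $X=X^*X+L^*(I-LL^*)L$. If $Lz=0$ then $Xz=z$, so $X^*X+L^*L>0$, and (1) applies.

(3) Condition (\ref{mpos}) is inherited from $M_0$. It also implies that $M_0\ge c\Delta I$ on $\T^d$ for some $c>0$. By Taylor's theorem, $\|M(\xi)-M_0(\xi)\|\le C\|M-M_0\|_{C^{2m}}\Delta(\xi)$. So $M>0$ away from $0$ when the norm is small.
\end{proof}

The following lemma is due to Dritschel \cite{Dr}. We recall the short argument.

\begin{lemma}\label{dritschel}
If $P$ is a polynomial and $P>0$ on $\T^d$, then $P=W^*W$ for a rectangular polynomial $W$.
\end{lemma}

\begin{proof}
Write $P=\sum_kP_ke^{2\pi ik\cdot\xi}$, and let $n$ exceed the degree of $P$ in each variable. Put $P'_k=P_k\prod_j(1-|k_j|/n)^{-1}$ when $P_k\ne0$, and $P'_k=0$ otherwise. For large $n$, the polynomial with coefficients $P'_k$ is positive. Hence the block Toeplitz matrix $T=[P'_{a-b}]$, with $a,b\in\{0,\dots,n-1\}^d$, is nonnegative. Counting the pairs with $a-b=k$ gives $P=n^{-d}E^*TE$, where $E$ is the column with blocks $e^{-2\pi ib\cdot\xi}I$. Take $W=n^{-d/2}T^{1/2}E$.
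\end{proof}

\begin{proposition}\label{sos}
Every $m$-positive polynomial $M$ equals $Q^*Q$ for a rectangular polynomial $Q$.
\end{proposition}

\begin{proof}
In (\ref{mpos}) we may replace $V$ by a polynomial with the same derivatives at $0$ up to order $2m$. The error is then a Hermitian polynomial vanishing to order $2m+1$ at $0$. Its entries therefore lie in the $(2m+1)$st power of the ideal generated by the functions $1-e^{-2\pi i\xi_j}$. Each of these generators is a unit multiple of its complex conjugate. So the error can be written as
\[
\sum_{|\alpha|=|\beta|=m}\overline{\nabla^\alpha}\,E_{\alpha\beta}\nabla^\beta,
\]
with polynomials $E_{\alpha\beta}$ vanishing at $0$. Averaging with the adjoint, we may assume that the block matrix $[E_{\alpha\beta}]$ is Hermitian. Let $J$ be the column with blocks $\nabla^\alpha I$, $|\alpha|=m$, and let $P=\epsilon I+[E_{\alpha\beta}]$. Then
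\[
M=V^*V+J^*PJ,\qquad P(0)>0.
\]

Let $C=2\max\Delta$ and $h=1-\Delta/C$. Then $\frac12\le h\le1$, and $h<1$ away from $0$. We have $1-h^{2n}=\Delta e_n$, where $e_n=C^{-1}\sum_{i=0}^{2n-1}h^i\ge C^{-1}$. Let $M^\oplus$ be the block diagonal matrix with one copy of $M$ for each $\alpha$, so that $J^*M^\oplus J=\Delta M$. Then
\[
M-h^{2n}V^*V=(1-h^{2n})M+h^{2n}J^*PJ=J^*\bigl(e_nM^\oplus+h^{2n}P\bigr)J.
\]
On an open neighborhood of $0$ where $P>0$, the matrix in parentheses is positive definite for every $n$, because $M\ge0$. Off that neighborhood, $e_nM^\oplus$ is bounded below independently of $n$, while $h^{2n}\to0$ uniformly. So for large $n$ this matrix is positive definite on all of $\T^d$, and by Lemma \ref{dritschel} it equals $W^*W$. Let $Q$ be the column with the two blocks $h^nV$ and $WJ$.
\end{proof}

\section{Construction of Parseval wavelets from a given refinable vector}

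If $\phi$ is stable, orthonormalizing it amounts to taking $\theta=\Phi^{-1/2}$. This is not a polynomial in general, and the identity $\cR\Phi=\Phi$ leaves no room to approximate it. Our first step is to enlarge $\Phi$ so that the identity becomes a strict inequality away from $0$. The enlarged matrix is invertible even when $\Phi$ is not.

\begin{proposition}\label{super}
Suppose that $H$ satisfies the sum rules of order $m$ and is convergent. Then there is a polynomial $F>0$ with the following properties.
\begin{enumerate}
\item The polynomial $g=F-\cR F$ is $m$-positive, and $g(0)$ has a one-dimensional kernel.
\item $\hphi^*F^{-1}\hphi=1+O(|\xi|^{2m})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define
\[
Z(\xi)=\bigl(y(\xi)\hphi(0)\bigr)I-\hphi(0)y(\xi),\qquad g=ZZ^*+\Delta I.
\]
Then $yZ=0$, the matrix $Z(0)=I-\hphi(0)y(0)$ is an idempotent of rank $r-1$, and $g$ is $m$-positive. Also, $g$ is a finite sum of terms $xx^*$ with $y(0)x(0)=0$. By convergence, $\int\tr\cR^ng\to0$. The nonnegative matrices $\cR^ng$ span a finite-dimensional space, so they tend to $0$ in every norm. Hence $\cR$ has spectral radius less than $1$ on that space, and
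\[
W=\sum_{n\ge0}\cR^ng
\]
is a polynomial with $W\ge g$ and $W-\cR W=g$.

Let $F=\Phi+W$, so that $F-\cR F=g$. Away from $0$ we have $F\ge g>0$. If $zF(0)z^*=0$, then $z\hphi(0)=0$ and $zZ(0)=0$, which together force $z=0$. Thus $F>0$, and (1) holds.

To prove (2), consider the real vector space of Hermitian polynomials $X$ with
\[
yX=O(|\xi|^m),\qquad yXy^*=O(|\xi|^{2m}).
\]
It contains $g$. Inserting (\ref{sumrules}) in the definition of $\cR$ shows that it is invariant under $\cR$. So it contains $W$.

Next we claim that $y(\xi)\hphi(\xi+k)=O(|\xi|^m)$ for every $k\in\Z^d\setminus\{0\}$. Indeed,
\[
y(B\xi)\hphi(B\xi+k)=y(B\xi)H(\xi+B^{-1}k)\hphi(\xi+B^{-1}k).
\]
If $k\notin B\Z^d$, this is $O(|\xi|^m)$ by (\ref{sumrules}). Otherwise it is $c(\xi)y(\xi)\hphi(\xi+B^{-1}k)+O(|\xi|^m)$. The claim follows by induction on the largest $j$ with $k\in B^j\Z^d$. The $\ell^2$-valued function $(y(\xi)\hphi(\xi+k))_{k\ne0}$ is smooth, and we have just seen that its derivatives of order less than $m$ vanish at $0$. So (\ref{SF}) holds, and
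\[
yFy^*=|y\hphi|^2+O(|\xi|^{2m}).
\]
By the Cauchy--Schwarz inequality and the bound $F\ge\hphi\hphi^*$,
\[
\frac{|y\hphi|^2}{yFy^*}\le\hphi^*F^{-1}\hphi\le1
\]
near $0$. Since $y(0)\hphi(0)=1$, this proves (2).
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be an expansive integer matrix, and let $\phi$ be a refinable vector with $r$ components whose mask satisfies the sum rules of order $m$ and is convergent. Then $\phi$ has a nondegenerate redundant filter system of order $m$ with $r'=2r$. In particular, there is a Parseval wavelet with $m$ vanishing moments whose components are finite linear combinations of the functions $\phi_i(Ax-k)$.
\end{theorem}

\begin{proof}
We first build a smooth low-pass filter. Take $F$ and $g$ from Proposition \ref{super}. Choose $\kappa>0$ with $F^{-1}-\kappa^2I>0$ on $\T^d$, and let $R=(F^{-1}-\kappa^2I)^{1/2}$. Define
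\[
\theta_0=\begin{pmatrix}R\\ \kappa I\end{pmatrix},\qquad
\sigma_0=F\theta_0^*=\begin{pmatrix}FR&\kappa F\end{pmatrix},\qquad
H_0(\xi)=\theta_0(B\xi)H(\xi)\sigma_0(\xi).
\]
These functions are smooth, and
\[
\theta_0^*\theta_0=F^{-1},\qquad\sigma_0\theta_0=I,\qquad\sigma_0\sigma_0^*=F.
\]
The matrix $\Pi=\theta_0F\theta_0^*$ is the orthogonal projection onto the range of $\theta_0$. By (\ref{polyphase}), $\wt H_0\wt H_0^*=\theta_0(\cR F)\theta_0^*$, so
\begin{equation}\label{defect}
I-\wt H_0\wt H_0^*=(I-\Pi)+\theta_0g\theta_0^*.
\end{equation}
This is $m$-positive, by Lemma \ref{closure}(1) with $X=I-\Pi$ and $L=\theta_0^*$. By Lemma \ref{closure}(2), the matrix
\[
M_0=I-\wt H_0^*\wt H_0
\]
is $m$-positive as well. At $0$, the kernel of (\ref{defect}) consists of those $z$ in the range of $\theta_0(0)$ with $g(0)\theta_0(0)^*z=0$, so it is one-dimensional. The eigenvalue $1$ has the same multiplicity for $\wt H_0\wt H_0^*$ and $\wt H_0^*\wt H_0$. Hence $M_0(0)$ also has a one-dimensional kernel.

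We now pass to polynomials. Choose polynomials $R'$ and $S'$ which are close to $R$ and $FR$ in $C^{2m}(\T^d)$, and which have the same derivatives as $R$ and $FR$, up to order $2m$, at each point of $\Gamma$. This is possible: one first approximates, and then corrects the finitely many derivatives by a fixed linear Hermite interpolation operator with values in the polynomials. Put
\[
\theta=\begin{pmatrix}R'\\ \kappa I\end{pmatrix},\qquad
\sigma=\begin{pmatrix}S'&\kappa^{-1}(I-S'R')\end{pmatrix}.
\]
Then $\sigma\theta=I$ exactly. Since $\kappa^{-1}(I-FR^2)=\kappa F$, the polynomials $\theta$ and $\sigma$ are close to $\theta_0$ and $\sigma_0$ in $C^{2m}$, and they have the same derivatives up to order $2m$ on $\Gamma$. As $B\Gamma\subset\Z^d$, the same is true of $H_1(\xi)=\theta(B\xi)H(\xi)\sigma(\xi)$ and $H_0$.

By (\ref{polyphase}), the polynomial $M=I-\wt H_1^*\wt H_1$ is therefore close to $M_0$ in $C^{2m}$, and $M-M_0=O(|\xi|^{2m+1})$. If the approximation is good enough, $M$ is $m$-positive by Lemma \ref{closure}(3). Proposition \ref{sos} gives $M=Q^*Q$, and $Q=\wt G$ for a polynomial $G$. This is (\ref{uep}).

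The system is nondegenerate, because $M>0$ away from $0$ and $M(0)=M_0(0)$. It has order $m$, because
\[
\|\theta\hphi\|^2=\hphi^*F^{-1}\hphi+O(|\xi|^{2m+1})=1+O(|\xi|^{2m}).
\]
The last assertion of the theorem follows from Proposition \ref{parseval}.
\end{proof}

Together with Proposition \ref{stable}, the theorem answers the question raised in the introduction.

\begin{corollary}\label{maincor}
For every $d$ and every $A$, a stable refinable vector with approximation order $m$ has a Parseval wavelet in $\cV$ with $m$ vanishing moments, whose transform and inverse transform use only finite filters.
\end{corollary}

\begin{remark}\label{sym}
If $\psi$ is a Parseval wavelet, so are $\overline\psi$ and $\psi(-\,\cdot)$. By the parallelogram law, the real and imaginary parts of the $\psi_l$ again form a Parseval wavelet, and so do their even and odd parts. Vanishing moments are preserved. Hence the wavelets can be taken real if $\phi$ is real. They can be taken even or odd if $\cV$ is invariant under $x\mapsto-x$.
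\end{remark}

\begin{remark}
For $d=1$, the matrix Fej\'er--Riesz theorem can replace Proposition \ref{sos}, and it gives $s=2rN$ wavelets. For $d\ge2$, the number $s$ produced by Lemma \ref{dritschel} depends on $\phi$. We do not know whether it can be bounded in terms of $d$, $N$ and $r$ alone.
\end{remark}

Box splines need not be stable, but the theorem covers them.

\begin{example}\label{box}
Let $A=2I$, and let $v_1,\dots,v_p$ be nonzero vectors which generate the group $\Z^d$, with repetitions allowed. The corresponding box spline and its mask are given by
\[
\hphi(\xi)=\prod_{i=1}^p\frac{1-e^{-2\pi iv_i\cdot\xi}}{2\pi iv_i\cdot\xi},\qquad
H(\xi)=\prod_{i=1}^p\frac{1+e^{-2\pi iv_i\cdot\xi}}2.
\]
The exact order of the sum rules is
\[
m=\min_{\varepsilon\in\{0,1\}^d\setminus\{0\}}\#\{i: v_i\cdot\varepsilon\text{ is odd}\}\ge1.
\]

We check that $H$ is convergent. The functions $x_i=1-e^{-2\pi iv_i\cdot\xi}$ generate the ideal of polynomials vanishing at $0$, so it is enough to treat $x=x_i$. With $K_n(u)=2^{-n}\sum_{l=0}^{2^n-1}e^{-2\pi ilu}$, we have
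\[
\int_{\T^d}\cR^n(|x_i|^2)=2^{nd}\int_{\T^d}|x_i(\xi)|^2\prod_{j=1}^p|K_n(v_j\cdot\xi)|^2\,d\xi.
\]
Now $|x_i(\xi)K_n(v_i\cdot\xi)|\le2^{1-n}$. The other directions include $d-1$ linearly independent ones, and the product of their factors has integral $2^{-n(d-1)}$. The remaining factors are at most $1$. So the whole expression is at most $2^{2-n}$.

By Theorem \ref{main} and Remark \ref{sym}, every such box spline has a Parseval wavelet consisting of real, compactly supported splines, each even or odd, with $m$ vanishing moments. For the planar box spline with directions $(1,0)$, $(0,1)$, $(1,1)$, repeated $a$, $b$, $c$ times, we get $m=\min(a+b,a+c,b+c)$. In particular, $m=4$ for the $C^2$ quartic spline of Loop subdivision. For the Zwart--Powell element, with directions $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$, we get $m=2$, although its Gramian vanishes at $(\frac12,\frac12)$.
\end{example}

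\section{Optimality and a converse}

We first check that no other construction gives more vanishing moments. Bounds of this kind are familiar from \cite{RS,CHS,DHRS}.

\begin{proposition}\label{opt1}
Let $\phi$ be stable, with approximation order $m$. If a compactly supported Parseval wavelet has components in $DV_0$ and has $n$ vanishing moments, then $n\le m$.
\end{proposition}

\begin{proof}
In the frame expansion of $f$, the terms with $j<0$ lie in $V_0$. If $\widehat f$ is supported close enough to $0$, it follows that
\begin{align*}
\dist(f,V_0)^2&\le\sum_{j\ge0}\sum_{k,l}|\langle f,D^j\tau_k\psi_l\rangle|^2\\
&=\int|\widehat f(\xi)|^2\sum_{j\ge0}\|\hpsi(B^{-j}\xi)\|^2\,d\xi\le C\int|\xi|^{2n}|\widehat f(\xi)|^2\,d\xi.
\end{align*}
By (\ref{distance}), $1-t=O(|\xi|^{2n})$.
\end{proof}

Now let $r=1$ and $\hphi(0)\ne0$, without assuming stability. Suppose that $\hpsi(B\xi)=G(\xi)\hphi(\xi)$, with $G$ a polynomial, defines a Parseval wavelet. Every Parseval wavelet satisfies, almost everywhere,
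\[
\sum_{j\in\Z}\|\hpsi(B^j\xi)\|^2=1,\qquad
\sum_{j\ge0}\hpsi(B^j\xi)^*\hpsi(B^j(\xi+k))=0\quad(k\in\Z^d\setminus B\Z^d);
\]
see \cite{RS,Bo}. Following \cite{RS}, define the periodic function
\[
\Theta(\xi)=\sum_{j\ge0}\|G(B^j\xi)\|^2\prod_{i=0}^{j-1}|H(B^i\xi)|^2.
\]
The entire function $\hphi$ is nonzero almost everywhere. The definition of $\Theta$, the first identity, and the second identity at the point $B\xi$ with $k=B\gamma$ give, in turn and almost everywhere,
\begin{align}
\Theta(\xi)&=|H(\xi)|^2\Theta(B\xi)+\|G(\xi)\|^2,\label{T1}\\
\Theta(\xi)|\hphi(\xi)|^2&=1-\sum_{j\ge0}\|\hpsi(B^{-j}\xi)\|^2,\label{T2}\\
\Theta(B\xi)\overline{H(\xi)}H(\xi+\gamma)&=-G(\xi)^*G(\xi+\gamma),\qquad\gamma\in\Gamma\setminus\{0\}.\label{T3}
\end{align}

\begin{proposition}\label{opt2}
Let $r=1$ and $\hphi(0)\ne0$. If a Parseval wavelet with components in $\cV$ has $n\ge1$ vanishing moments, then $H$ satisfies the sum rules of order $n$.
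\end{proposition}

\begin{proof}
We have $G=O(|\xi|^n)$ and $H(0)=1$. By (\ref{T2}), $\Theta$ is essentially bounded below near $0$. So (\ref{T3}) gives $H(\xi+\gamma)=O(|\xi|^n)$ for $\gamma\ne0$.
\end{proof}

Thus the values of $m$ in Corollary \ref{maincor} and Example \ref{box} are the best possible. We turn to the hypothesis of convergence.

\begin{theorem}\label{converse}
Let the mask of $\phi$ satisfy the sum rules of order $m$. Then $\phi$ has a nondegenerate redundant filter system of order $m$ if and only if the mask is convergent.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{main}. For the other, take a nondegenerate system and put $F=\sigma\sigma^*$. Since $\sigma$ is surjective, $F>0$. We have $\wt H_1\wt H_1^*=\theta(\cR F)\theta^*$, so
\[
g:=F-\cR F=\sigma\bigl(I-\wt H_1\wt H_1^*\bigr)\sigma^*.
\]
By (\ref{uep}), the matrix in parentheses is nonnegative, and its kernel has the same dimension as that of $\wt G$. Hence $g>0$ away from $0$, and the kernel of $g(0)\ge0$ has dimension at most one. The sum rules give $y(0)g(0)y(0)^*=0$. Finally, $\sum_{n=0}^{L-1}\cR^ng=F-\cR^LF\le F$ for every $L$, so $\int\tr\cR^ng\to0$. Lemma \ref{test} now applies.
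\end{proof}

A mask which is not convergent may still have a degenerate system. Lawton's theorem gives one for $d=1$, $A=2$ and $H(\xi)=(1+e^{-6\pi i\xi})/2$. We do not classify such masks. Our last example shows, however, that the hypothesis of convergence cannot simply be deleted from the existence statement in Theorem \ref{main}.

\begin{example}
Let $d=1$, $A=2$ and $z=e^{-2\pi i\xi}$. By the Fej\'er--Riesz theorem there is a polynomial $h$ with $h(0)=1$ and
\[
|h(\xi)|^2=\tfrac23\cos^2\pi\xi+\tfrac13\cos^23\pi\xi.
\]
Since $|h(\xi)|^2+|h(\xi+\frac12)|^2=1$, it is the mask of a compactly supported $\phi_0\in L^2(\R)$ with $\hphi_0(0)=1$ \cite{L}. The function $\phi=\phi_0+\tau_1\phi_0+\tau_2\phi_0$ is refinable with mask $H=(1-z+z^2)h$. This mask satisfies the sum rules of order $1$, and $|H(\frac13)|^2=|H(\frac23)|^2=2$.

Suppose that the space $\cV$ of $\phi$ contains the components of a Parseval wavelet. By (\ref{T3}), $\Theta$ agrees almost everywhere with a quotient of real analytic functions. It is nonnegative and not identically zero, so $\Theta(\frac13+u)\sim bu^{2k}$ as $u\to0$, for some $b>0$ and $k\in\Z$. Applying (\ref{T1}) twice shows that
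\[
\Theta(\tfrac13+u)-|H(\tfrac13+u)H(\tfrac23+2u)|^2\,\Theta(\tfrac13+4u)
\]
is a nonnegative polynomial in $u$. But it is asymptotic to $b(1-4\cdot16^k)u^{2k}$, which is negative if $k\ge0$ and unbounded if $k<0$. So no Parseval wavelet consists of finite linear combinations of the functions $\phi(2x-k)$.
\end{example}

\end{document}
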